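\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\B}{\mathrm{BL}}
\newcommand{\Lip}{\mathrm{Lip}}

\title[The BGK equation as a scaling limit]{The BGK equation as a scaling limit of a gas with binary collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 82C40. Secondary: 35Q20, 60K35, 82C22}
\keywords{BGK equation, Kac model, kinetic limits, global solutions}

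\begin{document}

\begin{abstract}
We derive the nonlinear, spatially inhomogeneous BGK equation, with the collision frequency $\lambda=\varrho$ of the original model, as a scaling limit of a Kac gas. The particles move freely on the three-dimensional torus, carry a two-valued internal state, and interact in pairs. The dynamics is time-homogeneous, conserves momentum and energy, and no Maxwellian enters its definition. All the parameters are powers of the number of particles, and the convergence holds at an algebraic rate as long as the solution is regular.

We also study the limit equation for arbitrary data of finite energy and entropy. Global solutions exist if $\lambda\le C(1+\varrho^\gamma)$ with $\gamma<1/3$. For $\lambda=\varrho$ they exist up to an excess in the temperature, which can be made arbitrarily small and vanishes if the energy is conserved. These solutions coincide with the regular one whenever the latter exists.
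\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

The BGK equation for the distribution $f(x,v,t)$ of positions and velocities in a gas is
\begin{equation}
\label{BGK}
\partial_t f+v\cdot\nabla_x f=\lambda(\varrho_f)\big(\varrho_fM_f-f\big)\,,
\end{equation}
where the Maxwellian $M_f=M_{u_f,T_f}$ and the hydrodynamical fields are defined by
\begin{gather*}
M_{u,T}(v)=\frac1{(2\pi T)^{3/2}}\exp\Big(-\frac{|v-u|^2}{2T}\Big)\,,\\
U_f:=\int\!\rmd v\,(1,v,|v|^2)f=\big(\varrho_f,\ \varrho_fu_f,\ \varrho_f(|u_f|^2+3T_f)\big)\,.
\end{gather*}
Bhatnagar, Gross, and Krook \cite{BGK} proposed it, with $\lambda(\varrho)=\varrho$, as a substitute for the Boltzmann equation. This paper addresses two questions about its foundations. Is Eq.~\eqref{BGK} a scaling limit of a gas of colliding particles? Can it be solved for all times when $\lambda$ is unbounded?

Butt\`a, Hauray, and Pulvirenti \cite{BHP} and Butt\`a and Pulvirenti \cite{BP} obtained Eq.~\eqref{BGK} with $\lambda=1$ from systems in which a particle draws its new velocity from the empirical Maxwellian of its neighbors, the neighborhood shrinking logarithmically in the number $N$ of particles. Thermalization is there a rule of the dynamics, and the jumps conserve neither momentum nor energy. The authors of \cite{BP} also give a heuristic derivation from the Boltzmann equation, and doubt that it corresponds to a scaling limit.

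Butt\`a, Pulvirenti, and Simonella \cite{BPS} then examined the inhomogeneous Kac model behind the Direct Simulation Monte Carlo method. They argue that no scaling of this model gives Eq.~\eqref{BGK}. They obtain it formally by alternating free motion with periods in which randomly selected cells are thermalized. The only rigorous derivation from binary collisions that we know is due to Mustafa and Wennberg \cite{MW}, and concerns the linear, spatially homogeneous equation.

We show that a scaling limit does exist, once each particle of the Kac model is given a two-valued internal state. Borrowing an idea from \cite{MW}, we call the states \emph{passive} and \emph{active}, and let only the active particles collide. A passive particle becomes active at rate $\lambda$, and an active one becomes passive at rate $\lambda/\tau$, with $\tau\ll1$. If these transitions are induced by encounters with other particles, then $\lambda=\varrho$. The cross-section is so large that a particle collides about $1/\kappa\gg1$ times during each period of activity.

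The mechanism is easy to see at a formal level. If $f$ and $\tau g$ are the distributions of the passive and active particles, and $Q$ is the Boltzmann operator, one expects
\[
(\partial_t+v\cdot\nabla_x)f=\lambda(g-f)\,,\qquad
\tau(\partial_t+v\cdot\nabla_x)g=\lambda(f-g)+\frac1\kappa Q(g,g)\,.
\]
As $\kappa\to0$, the second equation makes $g$ a local Maxwellian. As $\tau\to0$, its conservation laws give $U_g=U_f$. Hence $g=\varrho_fM_f$, and the first equation becomes Eq.~\eqref{BGK}. In short, the BGK equation describes a gas whose particles suffer their collisions in brief bursts. Theorem \ref{teo:main} proves this directly for the particle system, with all the parameters equal to powers of $N$.

Since the collision rate diverges like a power of $N$, the usual mean-field coupling estimates are of no use. We never follow the individual collisions. Local equilibrium is deduced from the entropy production, in the spirit of \cite{GPV}, and from a central limit argument along a collision tree, in the spirit of \cite{McK}. We also have to exclude that particles lingering at the boundary of a cell conduct energy at the collision rate. The empirical measure then solves Eq.~\eqref{BGK} up to a small residual, and a deterministic stability estimate concludes the proof.

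We turn to the second question. For $\lambda=1$, global existence is due to Perthame \cite{P} and well-posedness to Perthame and Pulvirenti \cite{PP}. For $\lambda=\varrho$ there are global results close to equilibrium \cite{Y,BKLY} and close to vacuum \cite{PY}. Choi and Song \cite{CS} have recently constructed renormalized solutions with large data in a slab, using a one-dimensional estimate.

Theorem \ref{teo:glob} appears to be the first result for arbitrary data and unbounded $\lambda$ in three space dimensions. It gives global solutions when $\lambda\le C(1+\varrho^\gamma)$, $\gamma<1/3$. For $\lambda=\varrho$ our answer is partial. We cannot exclude that some energy escapes to infinite velocities and raises the temperature of the Maxwellian. We therefore admit a defect in the definition of solution, as is done for other reasons in \cite{AV}, and prove that the resulting notion has the weak-strong uniqueness property.

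Section \ref{sec:2} describes the model and states the results. In Section \ref{sec:3} the kinetic limit is reduced to the estimate of a residual, which is prepared in Section \ref{sec:4} and proved in Section \ref{sec:5}. Section \ref{sec:6} treats the global solutions.

\section{Notation and results}
\label{sec:2}

We work on $\bb T^3=\bb R^3/\bb Z^3$ and adopt the following conventions.
\begin{itemize}
\item $\lambda$ is continuous on $[0,\infty)$, and positive and locally Lipschitz on $(0,\infty)$. We write $\lambda_f=\lambda(\varrho_f)$.
\item $\mc N_q(f)=\sup_{x,v}(1+|v|^q)|f(x,v)|$. The energy and the entropy are $\mc E(f)=\int\rmd x\,\rmd v\,|v|^2f$ and $\mc H(f)=\int\rmd x\,\rmd v\,f\log f$.
\item $\la\mu,\psi\ra$ is the integral of $\psi$ against the measure $\mu$. We set $\|\psi\|_\Lip=\|\psi\|_\infty+\|\nabla_{x,v}\psi\|_\infty$ and $\|\mu\|_\B=\sup\{|\la\mu,\psi\ra|\colon\|\psi\|_\Lip\le1\}$.
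\end{itemize}

\subsection{The BGK equation}

A probability density $f_0$ on $\bb T^3\times\bb R^3$ is called \emph{regular} if, as in \cite{BP}, there are $C_1,\alpha>0$, $q>5$, and a function $a\ge0$ with $\int\rmd v\,a>0$ such that
\begin{equation}
\label{f0}
a(v)\le f_0(x,v)\le C_1\rme^{-\alpha|v|^2}\,,\qquad\mc N_q(\nabla_xf_0)<\infty\,.
\end{equation}
The following is an easy consequence of the estimates in \cite{PP}.

\begin{proposition}
\label{prop:bgk}
For regular $f_0$, Eq.~\eqref{BGK} has a unique maximal mild solution with $\mc N_q(f(t))$ locally bounded. It is defined on an interval $[0,t_*)$, $t_*>0$, and is called the regular solution. On compact subintervals, $f\le C\rme^{-c|v|^2}$, $\varrho_f\ge c$, $T_f\ge c$, and $|\nabla_xU_f|\le C$, for some $C,c>0$. If $t_*<\infty$ then $\lambda_f$ is unbounded on $\bb T^3\times[0,t_*)$. In particular, $t_*=\infty$ for bounded $\lambda$.
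\end{proposition}

\begin{proof}
The right-hand side of Eq.~\eqref{BGK} is Lipschitz in the norm $\mc N_q$ on each set where $\mc N_q(f)$, $1/\varrho_f$, and $1/T_f$ are bounded. The lower bound $f_0(x-vt,v)\ge a(v)$ places a neighborhood of the free evolution in such a set. The contraction principle then gives local existence.

If $\lambda_f\le\Lambda$ up to time $t$, then $f(t)\ge\rme^{-\Lambda t}a$. Moreover, the inequality $\mc N_q(\varrho_fM_f)\le C_q\mc N_q(f)$, proved in \cite{PP} for $q>5$, gives $\mc N_q(f(t))\le\rme^{C_q\Lambda t}\mc N_q(f_0)$. These two bounds control the fields from above and below, and imply uniqueness and the continuation criterion. The Gaussian bound follows from Duhamel's formula. The Lipschitz bound follows from Gr\"onwall's inequality for $f(x+y,v,t)-f(x,v,t)$.
\end{proof}

\subsection{The stochastic particle system}

We divide $\bb T^3$ into cubic cells $\Delta$ of side $\eps$, with $1/\eps\in\bb N$. A configuration is $Z_N=(x_i,v_i,s_i)_{i\le N}$, where $s_i=0$ if particle $i$ is passive and $s_i=1$ if it is active. Let $\chi_{ij}=1$ if $x_i$ and $x_j$ lie in the same cell, and $\chi_{ij}=0$ otherwise. Given $\tau,\kappa\in(0,1)$, the generator of the process is
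\begin{align}
\label{gen}
\mc L_NG(Z_N)&=\sum_iv_i\cdot\nabla_{x_i}G(Z_N)+\sum_i\frac1{\tau^{s_i}}\,\lambda\Big(\frac1{N\eps^3}\sum_j\chi_{ij}\Big)\big[G(Z_N^i)-G(Z_N)\big]\nonumber\\
&\quad+\frac1{\kappa\tau^2N\eps^3}\sum_{i<j}\chi_{ij}s_is_j|v_i-v_j|\int_{S^2}\!\rmd\sigma\,\big[G(Z_N^{ij,\sigma})-G(Z_N)\big]\,.
\end{align}
Here $\rmd\sigma$ is the uniform probability on the sphere. The configuration $Z_N^i$ is obtained by replacing $s_i$ with $1-s_i$, and $Z_N^{ij,\sigma}$ by replacing $v_i,v_j$ with
\[
v_i'=\frac{v_i+v_j}2+\frac{|v_i-v_j|}2\sigma\,,\qquad v_j'=\frac{v_i+v_j}2-\frac{|v_i-v_j|}2\sigma\,.
\]
The last term of Eq.~\eqref{gen} is the cell Kac dynamics of \cite{BPS}, with the hard-sphere cross-section. For $\lambda(\varrho)=\varrho$ the second term is also a sum of pair interactions.

Every jump conserves momentum and energy and leaves the positions unchanged. The rates are bounded on sets of bounded energy, so the process is defined for all times. Let $b_\tau$ be the probability on $\{0,1\}$ with $b_\tau(1)=\tau/(1+\tau)$. The measure
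\[
\Gamma_N=\big(M_{0,1}(v)\,\rmd x\,\rmd v\otimes b_\tau\big)^{\otimes N}
\]
is invariant under the free motion, and both kinds of jumps satisfy detailed balance with respect to it.

The initial law is always $(f_0\otimes b_\tau)^{\otimes N}$. The empirical measure and the empirical fields are
\[
\mu_t=\frac1N\sum_i\delta_{(x_i(t),v_i(t))}\,,\qquad U_N(x,t)=\frac1{\eps^3}\big\la\mu_t,\id_\Delta\,(1,v,|v|^2)\big\ra\quad\text{for }x\in\Delta\,.
\]

\subsection{Kinetic limit}

We consider the scalings
\begin{equation}
\label{scal}
\kappa\le\eps^{\beta_0}\,,\qquad\tau\le\kappa^4\,,\qquad\tau^{-3}\le N\le\eps^{-\beta}\,,
\end{equation}
where $\beta_0$ is a large absolute constant, fixed in Section \ref{sec:5}, and $\beta\ge12\beta_0$ is arbitrary. An example is $\kappa=\eps^{\beta_0}$, $\tau=\eps^{4\beta_0}$, $N=\eps^{-12\beta_0}$.

\begin{theorem}
\label{teo:main}
Let $f_0$ be regular, let $f$ be the regular solution of Eq.~\eqref{BGK}, and let $\bar t<t_*$. There is $C=C(f_0,\lambda,\bar t,\beta)$ such that, under Eq.~\eqref{scal}, with probability at least $1-C\eps$,
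\begin{equation}
\label{main}
\sup_{t\le\bar t}\Big(\|\mu_t-f(t)\|_\B+\sup_{x\in\bb T^3}|U_N(x,t)-U_f(x,t)|\Big)\le C\eps\le CN^{-1/\beta}\,.
\end{equation}
For each $j\in\bb N$ and $t<t_*$, the law $f_j^N(t)$ of the positions and velocities of $j$ particles converges to $f(t)^{\otimes j}$ in the 2-Wasserstein distance as $N\to\infty$.
\end{theorem}

For $\lambda=1$, or any bounded $\lambda$, the theorem holds on all finite time intervals. For $\lambda=\varrho$ it holds as long as the density of the solution stays bounded.

\subsection{Global solutions}

We now assume that
\begin{equation}
\label{lin}
\lambda(\varrho)\le C(1+\varrho)\,,
\end{equation}
and that $f_0$ is any probability density with finite energy and entropy.

\begin{definition}
\label{def}
A \emph{generalized solution} is a curve of probability densities $f\in C([0,\infty);L^1)$ with $f(0)=f_0$, together with a measurable family $P_{x,t}$ of probabilities on $[0,\infty)$, with the following properties. Set
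\[
G=\lambda_f\varrho_f\int\!P_{x,t}(\rmd\vartheta)\,M_{u_f,T_f+\vartheta}\,,\qquad\theta(t)=3\int\!\rmd x\,\varrho_f\int\!P_{x,t}(\rmd\vartheta)\,\vartheta\,,
\]
with $G=0$ where $\varrho_f=0$.
\begin{itemize}
\item[(a)] For a.e.\ $(x,v)$, the function $t\mapsto f(x+vt,v,t)$ is locally absolutely continuous, with derivative $(G-\lambda_ff)(x+vt,v,t)$.
\item[(b)] $\mc E(f(t))+\theta(t)\le\mc E(f_0)$ for a.e.\ $t$.
\item[(c)] The total momentum is constant, and $\mc H(f(t))\le\mc H(f_0)$ for all $t$.
\end{itemize}
\end{definition}

If $\theta=0$, then (a) is Eq.~\eqref{BGK} in the mild sense of DiPerna and Lions \cite{DL}. By (b), this happens whenever the energy is conserved.

\begin{theorem}
\label{teo:glob}
Assume Eq.~\eqref{lin} and let $f_0$ have finite energy and entropy.
\begin{itemize}
\item[(i)] For each $\eta>0$ there is a generalized solution with $\theta(t)\le\eta$ for a.e.\ $t\ge0$.
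\item[(ii)] If $f_0$ is regular, every generalized solution coincides with the regular solution on $[0,t_*)$, and $\theta=0$ a.e.\ on this interval.
\item[(iii)] If $\lambda(\varrho)\le C(1+\varrho^\gamma)$ with $0\le\gamma<1/3$, there is a global mild solution of Eq.~\eqref{BGK} which conserves mass, momentum, and energy.
\end{itemize}
\end{theorem}

The two theorems together describe the particle system beyond $t_*$.

\begin{theorem}
\label{teo:all}
Assume Eq.~\eqref{lin}, let $f_0$ be regular, and let $\eps,\kappa,\tau$ depend on $N$ according to Eq.~\eqref{scal}. There is a sequence $\Lambda_N\to\infty$ such that the following holds when $\lambda$ is replaced by $\min\{\lambda,\Lambda_N\}$ in Eq.~\eqref{gen}. Every sequence $N\to\infty$ has a subsequence along which $\|\mu_t-f(t)\|_\B\to0$ in probability for all $t\ge0$, where $f$ is a nonrandom generalized solution. Under the hypothesis of Theorem \ref{teo:glob}(iii), $f$ is a mild solution of Eq.~\eqref{BGK}.
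\end{theorem}

We point out the limits of these statements. Our value of $\beta_0$ is very large. We expect that it is enough to have $\eps,\kappa,\tau/\eps\to0$ and many active particles per cell, but we do not prove this. Theorem \ref{teo:main} is consistent with the discussion in \cite{BPS}, which concerns particles without internal state. Finally, we leave open whether one can always achieve $\theta=0$ for $\lambda=\varrho$.

\section{Reformulation of the problem}
\label{sec:3}

In Sections \ref{sec:3}--\ref{sec:5} we are in the setting of Theorem \ref{teo:main}. The positive constants $C,c$ may depend on $f_0,\lambda,\bar t,\beta$. We may suppose that $\eps$ is small, since otherwise $1-C\eps\le0$. The notation $A\lesssim B$ means that $A\le C\eps^{-c_0}B$, where $c_0$ is an absolute constant, independent of $\beta_0$ and $\beta$. We set $V=\eps^{-2}$.

\subsection{A distance that controls the empirical fields}

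Define
\[
\|\psi\|_*=\int\!\rmd x\,\rmd v\,\frac{|\psi(x,v)|}{(1+|v|)^6}+\eps^9\|\psi\|_\Lip\,,\qquad Y(t)=\sup_{\|\psi\|_*\le1}|\la\mu_t-f(t),\psi\ra|\,.
\]
Then $c\|\mu_t-f(t)\|_\B\le Y(t)\le\eps^{-9}\|\mu_t-f(t)\|_\B$. For each cell we fix smooth functions $0\le\varphi_\Delta^-\le\id_\Delta\le\varphi_\Delta^+\le1$ on $\bb T^3$ such that $|\nabla\varphi_\Delta^\pm|\le C\eps^{-2}$ and $\int\rmd x\,(\varphi_\Delta^+-\varphi_\Delta^-)\le C\eps^4$.

\begin{lemma}
\label{lem:fields}
If all the speeds at time $t\le\bar t$ are at most $V$, then for each $\Delta$ and $x\in\Delta$,
\[
|U_N(x,t)-U_f(x,t)|+\big|\eps^{-3}\la\mu_t,\varphi_\Delta^-\ra-\varrho_f(x,t)\big|\le C(Y(t)+\eps)\,.
\]
\end{lemma}

\begin{proof}
Let $b(v)$ be $1$, or $|v|^2$, or the positive or negative part of a component of $v$. The functions $\psi^\pm=\eps^{-3}\varphi_\Delta^\pm\min\{b,V^2\}$ satisfy $\|\psi^\pm\|_*\le C$ and
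\[
\la\mu_t,\psi^-\ra\le\eps^{-3}\la\mu_t,\id_\Delta b\ra\le\la\mu_t,\psi^+\ra\,.
\]
By Proposition \ref{prop:bgk}, $\la f(t),\psi^\pm\ra=\eps^{-3}\la f(t),\id_\Delta b\ra+O(\eps)$, and $U_f$ oscillates by $O(\eps)$ on $\Delta$.
\end{proof}

\subsection{The good set and the residual}

We write $\mu_t=\mu_t^0+\tau\nu_t$, where
\[
\mu_t^0=\frac1N\sum_i(1-s_i)\delta_{(x_i,v_i)}\,,\qquad\nu_t=\frac1{N\tau}\sum_is_i\delta_{(x_i,v_i)}\,.
\]
A \emph{burst} is a maximal time interval during which a given particle is active. Let $K$ be a constant, to be chosen in Lemma \ref{lem:good}, and consider the following conditions at time $t$.
\begin{itemize}
\item[(G1)] $Y(t)\le\sqrt\eps$.
\item[(G2)] $\max_i|v_i(t)|\le V$.
\item[(G3)] $\la\nu_t,1+|v|^2\ra\le K$, and $\la\nu_t,\varphi_\Delta^-\ra\ge\eps^3/K$ for each cell $\Delta$.
\item[(G4)] Up to time $t$, no burst has lasted longer than $\tau/\eps$.
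\end{itemize}
Let $S$ be the infimum of the times at which one of these conditions fails, or $\bar t$ if this is smaller. For $t<S$, we denote by $\lambda_N(x,t)$ and $M_N(x,v,t)$ the frequency and the Maxwellian computed from $U_N(x,t)$. By Lemma \ref{lem:fields}, for $t<S$,
\begin{equation}
\label{lam}
c\le\lambda_N\le C\,,\qquad\la\mu_t,1+|v|^2\ra\le C\,,
\end{equation}
\begin{equation}
\label{lip}
|\lambda_N-\lambda_f|+(1+|v|)^6|\lambda_NM_N-\lambda_fM_f|\le C(Y(t)+\eps)\,,
\end{equation}
with constants that do not depend on $K$.

For a test function $\phi$ we set $\phi_s(x,v)=\phi(x-sv,v)$. For a local Maxwellian $M$ we set $M[\phi](x)=\int\rmd v\,M(x,v)\phi(x,v)$. The \emph{residual} is the signed measure $R_t$, $t\le S$, given by
\begin{equation}
\label{res}
\la R_t,\phi\ra=\la\mu_t,\phi_t\ra-\la f_0,\phi\ra-\int_0^t\!\rmd s\,\big\la\mu_s,\lambda_N(M_N[\phi_s]-\phi_s)\big\ra\,.
\end{equation}
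The same expression, written with $f,\lambda_f,M_f$, vanishes by Eq.~\eqref{BGK}.

\begin{lemma}
\label{lem:stab}
We have $\sup_{t\le S}Y(t)\le C\big(\eps+\eps^{-9}\sup_{t\le S}\|R_t\|_\B\big)$.
\end{lemma}

\begin{proof}
Let $t\le S$ and $\|\psi\|_*\le1$, and choose $\phi=\psi_{-t}$. Then $\|\phi_s\|_*\le C$ for $0\le s\le t$, and
\begin{align*}
\la\mu_t-f(t),\psi\ra&=\la R_t,\phi\ra+\int_0^t\!\rmd s\,\big\la\mu_s-f(s),\lambda_f(M_f[\phi_s]-\phi_s)\big\ra\\
&\quad+\int_0^t\!\rmd s\,\big\la\mu_s,(\lambda_NM_N-\lambda_fM_f)[\phi_s]-(\lambda_N-\lambda_f)\phi_s\big\ra\,.
\end{align*}
The first term is at most $C\eps^{-9}\|R_t\|_\B$ in modulus. Since $U_f$ is Lipschitz in $x$, we have $\|\lambda_f(M_f[\phi_s]-\phi_s)\|_*\le C$. So the first integrand is bounded by $CY(s)$. By Eq.~\eqref{lip}, the second integrand is bounded by $C(Y(s)+\eps)\la\mu_s,\Psi\ra$, where
\[
\Psi(x,v)=|\phi_s(x,v)|+\int\!\rmd w\,\frac{|\phi_s(x,w)|}{(1+|w|)^6}\,.
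\]
Now $\|\Psi\|_*\le C$, hence $\la\mu_s,\Psi\ra\le\la f(s),\Psi\ra+CY(s)\le C$. We take the supremum over $\psi$ and apply Gr\"onwall's inequality.
\end{proof}

It remains to show that (G2)--(G4) are unlikely to fail first, and that
\begin{equation}
\label{goal}
\bb E\sup_{t\le S}\|R_t\|_\B\le C\eps^{11}\,.
\end{equation}

\section{Preliminary estimates}
\label{sec:4}

Let $\psi$ be a test function, possibly depending on time. For $t\le S$, the changes of internal state contribute to the increment of $\la\nu_t,\psi\ra$ the amount
\begin{equation}
\label{switch}
\frac1\tau\int_0^t\!\rmd s\,\la\mu_s^0-\nu_s,\lambda_N\psi\ra+m_t(\psi)\,,
\end{equation}
where $m_t(\psi)$ is a martingale. Their contribution to $\la\mu_t^0,\psi\ra$ is $-\tau$ times this amount. Before $S$ they occur at a total rate not exceeding $CN$, and each changes $\la\nu_t,\psi\ra$ by $\pm\psi/(N\tau)$. By Doob's inequality and Eq.~\eqref{scal},
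\begin{equation}
\label{mart}
\bb E\sup_{t\le S}|m_t(\psi)|^2\le\frac C{N\tau^2}\sup_{|v|\le V}|\psi|^2\le C\tau\sup_{|v|\le V}|\psi|^2\,.
\end{equation}

\begin{lemma}[The good set]
\label{lem:good}
The constant $K$ can be chosen so that, with probability at least $1-C\eps$, conditions (G2), (G3), and (G4) hold at time $S$ with $V/2$, $K/2$, and $\tau/(2\eps)$ in place of $V$, $K$, and $\tau/\eps$.
\end{lemma}

\begin{proof}
\textit{Condition (G3).} The quantity $X_t=\la\nu_t,1+|v|^2\ra$ is unaffected by free motion and by collisions. By Eqs.~\eqref{lam} and \eqref{switch}, its drift is negative when $X_t\ge C_2$, with $C_2$ independent of $K$. We take $C_2\ge\bb EX_0+1$. The variance of $X_0$ is at most $C/(N\tau)$. By Eq.~\eqref{mart}, outside an event of probability $\lesssim\tau$, we have $X_0\le C_2$ and the martingale $m_t$ is bounded by $1$. The absolutely continuous function $X_t-m_t$ then cannot exceed $C_2+1$, so that $X_S\le C_2+2$.

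Next let $X_t=\eps^{-3}\la\nu_t,\varphi_\Delta^-\ra$, and let $\varrho_->0$ be the infimum of $\varrho_f$ on $\bb T^3\times[0,\bar t]$. With $\lambda_N$ evaluated in $\Delta$, the drift of $X_t$ is
\[
\frac{\lambda_N}\tau\Big(\eps^{-3}\la\mu_t,\varphi_\Delta^-\ra-(1+\tau)X_t\Big)+\eps^{-3}\la\nu_t,v\cdot\nabla\varphi_\Delta^-\ra\,.
\]
The last term is $O(\eps^{-5})$. By Lemma \ref{lem:fields}, the drift is therefore positive when $X_t\le\varrho_-/4$. Outside an event of probability $\lesssim\tau$, for all the cells, $X_0\ge\varrho_-/4$ and the martingale is bounded by $\varrho_-/16$. In this case $X_S\ge\varrho_-/8$. We choose $K=\max\{2C_2+4,16/\varrho_-\}$. The exceptional probabilities are at most $C\eps$ if $\beta_0$ is large.

\smallskip\noindent\textit{Condition (G4).} The expected number of bursts that begin by time $S$ is at most $CN$. By Eq.~\eqref{lam}, each has conditional probability at most $\rme^{-c/\eps}$ of lasting a time $\tau/(2\eps)$ before $S$. Moreover $N\rme^{-c/\eps}\le C\eps$.

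\smallskip\noindent\textit{Condition (G2).} We use a Povzner inequality, see \cite{Bo}. Let $r\ge6$, and for a colliding pair $v,v_*$ put $E=|v|^2+|v_*|^2$. The outgoing squared speeds are $\frac E2(1\pm hz)$, where $h\in[0,1]$ and $z$ is uniform on $[-1,1]$. By convexity,
\[
\int\!\rmd\sigma\,(|v'|^r+|v_*'|^r)\le\frac4{r+2}E^{r/2}\le\frac12E^{r/2}\,.
\]
Suppose that $|v_*|\le|v|$. Considering separately the cases in which $|v_*|/|v|$ is below or above a small constant depending on $r$, we find
\[
B(v,v_*):=|v-v_*|\int\!\rmd\sigma\,\big(|v'|^r+|v_*'|^r-|v|^r-|v_*|^r\big)\le-c|v|^{r+1}+C|v|^{r-1}|v_*|^2\,.
\]
Let $\bar\nu=\eps^{-3}\id_\Delta\nu_t$, with mass $n_0$ and second moment $n_2$. For $t<S$ we have $n_0\ge1/K$ and $n_2\le K\eps^{-3}$, whence
\[
\la\bar\nu\otimes\bar\nu,B\ra\le\big\la\bar\nu,|v|^{r-1}(Cn_2-cn_0|v|^2)\big\ra\le Cn_0n_2\Big(\frac{n_2}{n_0}\Big)^{\frac{r-1}2}\le C\eps^{-\frac{3(r+1)}2}\,.
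\]
The drift of $\sum_i|v_i|^r$ equals $\frac{N\eps^3}{2\kappa}\sum_\Delta\la\bar\nu\otimes\bar\nu,B\ra$. Using Eq.~\eqref{f0} at time zero, we get
\[
\bb P\big(\max_i|v_i(S)|>V/2\big)\le C\eps^{2r}\,\bb E\sum_i|v_i(S)|^r\le\frac{CN}\kappa\,\eps^{\frac{r-3}2}\,.
\]
Since $N/\kappa\le\eps^{-2\beta}$, it suffices to take $r=4\beta+6$.
\end{proof}

An active particle close to a face of its cell can cross it many times in a single burst, carrying energy at each crossing. The next lemma shows that this effect is negligible.

\begin{lemma}
\label{lem:cross}
Let $\mc C_0$ and $\mc C_1$ be the total numbers of crossings of cell faces made up to time $S$ by passive and by active particles, respectively. Then
\[
\bb E\,\mc C_0\lesssim N\,,\qquad\bb E\,\mc C_1\lesssim N\sqrt\kappa\,.
\]
\end{lemma}

\begin{proof}
We follow one particle up to time $S$. By Eq.~\eqref{lam}, its expected numbers of bursts and of passive flights are at most $C$. A passive flight of duration $t$ contains at most $3(1+Vt/\eps)$ crossings. This proves the first bound.

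By (G4), the expected time spent in the active state is $\lesssim\tau$. By (G2) and (G3), the collision rate in this state is $\lesssim1/(\kappa\tau)$. After a collision with relative speed $w$, each component of the velocity is uniformly distributed on an interval of length $w$. So the probability that some component has modulus less than $h$ is at most $6h/w$. The factor $w$ cancels against the cross-section, and such collisions occur at rate $\lesssim h/(\kappa\tau)$. Together with Eq.~\eqref{f0}, this shows that the particle ever has a velocity component of modulus less than $h$ with probability $\lesssim h/\kappa$.

During a burst the particle travels a distance at most $\ell=V\tau/\eps<\eps/2$. Let $\Omega$ be the $\ell$-neighborhood of the faces. If all its velocity components have modulus at least $h$, a passive flight of duration $t$ spends a time at most $C\ell(1/h+t/\eps)$ in $\Omega$. With $h=\sqrt{\kappa\tau}$, the expected time spent in $\Omega$ in the passive state is therefore
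\[
\lesssim\frac h\kappa+\frac\tau h\lesssim\sqrt{\tau/\kappa}\,.
\]
By Eq.~\eqref{lam}, the same bound holds for the expected number of bursts that begin in $\Omega$. This includes a possible burst at time zero, whose probability is at most $\tau$.

Only these bursts can contain crossings. Conditionally on the past, each of them contains on average $\lesssim1/\kappa$ collisions. Each straight piece of the burst contains at most three crossings. Hence $\bb E\,\mc C_1\lesssim N\tau^{1/2}\kappa^{-3/2}\le N\sqrt\kappa$.
\end{proof}

\section{Proof of the kinetic limit}
\label{sec:5}

For $p\in2\pi\bb Z^3$ and $\xi\in\bb R^3$ we set
\[
\hat\nu_\Delta(p,\xi)=\big\la\nu_t,\id_\Delta\,\rme^{\rmi(p\cdot x+\xi\cdot v)}\big\ra\,,\qquad\hat M_{u,T}(\xi)=\rme^{\rmi\xi\cdot u-T|\xi|^2/2}\,,
\]
omitting the time from the notation.

\subsection{The fields of the active particles}

\begin{lemma}
\label{lem:match}
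Let $\psi$ be $\rme^{\rmi p\cdot x}$, or $|v|^2$, or a component of $v$, with $p=0$ in the last two cases. For each cell,
\[
\bb E\int_0^S\!\rmd t\,|\la\nu_t-\mu_t,\id_\Delta\psi\ra|\lesssim(1+|p|)\sqrt\kappa\,.
\]
\end{lemma}

\begin{proof}
The quantity $X_t=\la\nu_t-\mu_t^0,\id_\Delta\psi\ra$ is not changed by collisions. By Eq.~\eqref{switch},
\[
\rmd X_t=-\Lambda_tX_t\,\rmd t+\rmd J_t+\rmd m_t\,.
\]
Here $\Lambda_t=(1+1/\tau)\lambda_N$ lies between $c/\tau$ and $C/\tau$, $m_t=(1+\tau)m_t(\id_\Delta\psi)$, and $J_t$ is the change due to the free motion, including the crossings. The total variation of $J$ on $[0,S]$ satisfies
\[
|J|\le C|p|+V^2\Big(\frac{\mc C_0}N+\frac{\mc C_1}{N\tau}\Big)\,.
\]
The process $W=X-m$ has bounded variation, and
\[
\rmd|W_t|\le-\Lambda_t|W_t|\,\rmd t+\Lambda_t|m_t|\,\rmd t+|\rmd J_t|\,.
\]
Integrating this inequality, we obtain
\[
\int_0^S\!\rmd t\,|X_t|\le C\tau\big(|X_0|+|J|\big)+C\sup_{t\le S}|m_t|\,.
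\]
We take expectations and use $\bb E|X_0|\le C$, Eq.~\eqref{mart}, and Lemma \ref{lem:cross}. By (G3), replacing $\mu_t^0$ with $\mu_t$ adds an error $O(\tau)$.
\end{proof}

\subsection{Local equilibrium}

Let $F=F_t$ be the density, with respect to $\Gamma_N$, of the law of the unstopped process at time $t$. A prime denotes evaluation at $Z_N^{ij,\sigma}$. Define
\[
\mc D(t)=\frac1{(N\tau)^2}\sum_{i\ne j}\int\!\rmd\Gamma_N\!\int\!\rmd\sigma\,\chi_{ij}s_is_j|v_i-v_j|\big(\sqrt{F'}-\sqrt F\big)^2\,.
\]
The relative entropy $\int\rmd\Gamma_N\,F\log F$ is nonnegative, and initially it is at most $CN$. It is preserved by the free motion, and it is not increased by the changes of state. By detailed balance and the inequality $(y-z)\log(y/z)\ge4(\sqrt y-\sqrt z)^2$, the collisions decrease it at rate at least $N\mc D(t)/(\kappa\eps^3)$. Consequently,
\begin{equation}
\label{omega}
\omega(t):=1+\frac{\mc D(t)}\kappa\qquad\text{satisfies}\qquad\int_0^{\bar t}\!\rmd t\,\omega(t)\le C\,.
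\end{equation}

\begin{lemma}
\label{lem:db}
Let $\xi+\xi_*=\zeta+\zeta_*$ and $|\xi-\xi_*|=|\zeta-\zeta_*|\le L$, with $L\ge1$. For all $\Delta$, $p$, and $t$,
\[
\bb E\Big[\id_{t<S}\big|\hat\nu_\Delta(p,\xi)\hat\nu_\Delta(0,\xi_*)-\hat\nu_\Delta(p,\zeta)\hat\nu_\Delta(0,\zeta_*)\big|\Big]\le CL\kappa^{1/4}\omega(t)\,.
\]
\end{lemma}

\begin{proof}
Let $a_{ij}=s_is_j\id_\Delta(x_i)\id_\Delta(x_j)$, $\Theta_{ij}=\rme^{\rmi(p\cdot x_i+\xi\cdot v_i+\xi_*\cdot v_j)}$, and
\[
A=A_{\xi,\xi_*}=\frac1{(N\tau)^2}\sum_{i,j}a_{ij}\int\!\rmd\sigma\,(\Theta_{ij}-\Theta_{ij}')\,.
\]
The diagonal terms vanish, since the collision rule does nothing when the relative velocity is zero. The average $\int\rmd\sigma\,\Theta_{ij}'$ depends on $(\xi,\xi_*)$ only through $\xi+\xi_*$ and $|\xi-\xi_*|$. Thus the difference in the statement equals $A_{\xi,\xi_*}-A_{\zeta,\zeta_*}$, and it suffices to estimate $A$.

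Let $\mc G$ be the set of configurations with at most $KN\tau$ active particles. It is invariant under collisions and contains $Z_N(t)$ for $t<S$. On $\mc G$ we have $\sum_{i,j}a_{ij}\le(KN\tau)^2$, $|A|\le C$, and $|A-A'|\le C/(N\tau)$. The pair $(Z_N,Z_N^{ij,\sigma})$ is exchangeable under $\rmd\Gamma_N\,\rmd\sigma$, so
\[
\int_{\mc G}\!\rmd\Gamma_N\,|A|^2F=\frac1{2(N\tau)^2}\sum_{i\ne j}\int_{\mc G}\!\rmd\Gamma_N\!\int\!\rmd\sigma\,a_{ij}(\Theta_{ij}-\Theta_{ij}')(\bar AF-\bar A'F')\,.
\]
We now use $|\Theta_{ij}-\Theta_{ij}'|\le\min\{2,L|v_i-v_j|\}\le\sqrt{2L|v_i-v_j|}$ and
\[
|\bar AF-\bar A'F'|\le C\big|\sqrt F-\sqrt{F'}\big|\big(\sqrt F+\sqrt{F'}\big)+\frac{CF}{N\tau}\,.
\]
The Cauchy--Schwarz inequality gives
\[
\int_{\mc G}\!\rmd\Gamma_N\,|A|^2F\le C\sqrt{L\mc D(t)}+\frac C{N\tau}\le C\sqrt{L\kappa\,\omega(t)}\,,
\]
which implies the claim.
\end{proof}

\begin{lemma}
\label{lem:max}
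For $t<S$, let $u$ and $T$ be the mean velocity and the temperature of $\id_\Delta\nu_t$. For all $p$ and $\xi$,
\[
\bb E\Big[\id_{t<S}\big|\hat\nu_\Delta(p,\xi)-\hat\nu_\Delta(p,0)\hat M_{u,T}(\xi)\big|\Big]\lesssim(1+|\xi|)^3\kappa^{1/12}\omega(t)\,.
\]
\end{lemma}

\begin{proof}
For $t<S$ we have $\eps^3/K\le\hat\nu_\Delta(0,0)\le K$. Let
\[
h(b)=\rme^{-\rmi b\cdot u}\,\frac{\hat\nu_\Delta(0,b)}{\hat\nu_\Delta(0,0)}\,.
\]
This is the characteristic function of a centered law supported in $\{|v|\le2V\}$, whose covariance $\Sigma$ has trace $3T$. Call a random variable $X$ \emph{small} if $\bb E[\id_{t<S}|X|]\lesssim(1+|\xi|)\kappa^{1/4}\omega(t)$. By Lemma \ref{lem:db}, for nonrandom $b,b'$ of length at most $|\xi|$, the following variables are small:
\begin{align}
&\hat\nu_\Delta(p,\xi)-\hat\nu_\Delta(p,0)\,\rme^{\rmi\xi\cdot u}h(\xi)\,,\label{e1}\\
&h(b+b')-h(b)h(b')\qquad\text{if }b\cdot b'=0\,,\label{e2}\\
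&|h(b)|^2-|h(b')|^2\qquad\text{if }|b|=|b'|\,.\label{e3}
\end{align}
The pairs of frequencies being compared are $(\xi,0)$ and $(0,\xi)$ in Eq.~\eqref{e1}, $(b+b',0)$ and $(b,b')$ in Eq.~\eqref{e2}, and $(b,-b)$ and $(b',-b')$ in Eq.~\eqref{e3}. In view of Eq.~\eqref{e1}, it remains to compare $h(\xi)$ with $\rme^{-T|\xi|^2/2}$.

Taylor's formula gives
\[
h(b)=1-\tfrac12b\cdot\Sigma b+O(V^3|b|^3)\,,\qquad|h(b)|^2=1-b\cdot\Sigma b+O(V^3|b|^3)\,.
\]
We average Eq.~\eqref{e3} over three vectors $b'$ directed along the coordinate axes. This shows that $b\cdot\Sigma b-T|b|^2$ is the sum of a small variable and $O(V^3|b|^3)$. The same is then true of $h(b)-\rme^{-T|b|^2/2}$.

Write $\xi$ as the sum of two orthogonal vectors of equal length, and repeat this operation on each summand, for $n$ generations. We obtain $2^n$ vectors $b_l$ with $|b_l|^2=2^{-n}|\xi|^2$. Since $|h|\le1$, Eq.~\eqref{e2} bounds $|h(\xi)-\prod_lh(b_l)|$ by a sum of $2^n-1$ small variables. Comparing the product with $\prod_l\rme^{-T|b_l|^2/2}$ factor by factor, we get
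\[
\bb E\Big[\id_{t<S}\big|h(\xi)-\rme^{-T|\xi|^2/2}\big|\Big]\lesssim2^n(1+|\xi|)\kappa^{1/4}\omega(t)+2^{-n/2}|\xi|^3\,.
\]
We conclude by choosing $2^n$ of order $\kappa^{-1/6}$.
\end{proof}

\subsection{Upper bound on the residual}

We first take $\phi=\rme^{\rmi(p\cdot x+\xi\cdot v)}$, so that $\phi_s=\rme^{\rmi(p\cdot x+\xi_s\cdot v)}$ with $\xi_s=\xi-sp$. The quantity $\la\mu_s^0,\phi_s\ra$ is affected only by the changes of state. By Eqs.~\eqref{res} and \eqref{switch} and condition (G3),
\begin{align*}
\la R_t,\phi\ra&=\la\mu_0-f_0,\phi\ra-\tau m_t(\phi_\cdot)+O(\tau)\\
&\quad+\int_0^t\!\rmd s\sum_\Delta\lambda_N\Big[\hat\nu_\Delta(p,\xi_s)-\la\mu_s,\id_\Delta\rme^{\rmi p\cdot x}\ra\hat M_N(\xi_s)\Big]\,,
\end{align*}
where $\lambda_N$ and $\hat M_N$ are evaluated in $\Delta$. The first line has expected supremum at most $C\tau$. The modulus of the square bracket is at most
\[
\big|\hat\nu_\Delta(p,\xi_s)-\hat\nu_\Delta(p,0)\hat M_{u,T}(\xi_s)\big|+\big|\la\nu_s-\mu_s,\id_\Delta\rme^{\rmi p\cdot x}\ra\big|+\big|\hat M_{u,T}(\xi_s)-\hat M_N(\xi_s)\big|\,.
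\]
For $s<S$, both $\id_\Delta\nu_s$ and $\id_\Delta\mu_s$ have mass at least $c\eps^3$ and are supported in $\{|v|\le V\}$. The last term is therefore
\[
\lesssim(1+|\xi_s|)^2\,\big|\la\nu_s-\mu_s,\id_\Delta(1,v,|v|^2)\ra\big|\,.
\]
Lemmas \ref{lem:match} and \ref{lem:max} and Eq.~\eqref{omega} now give
\begin{equation}
\label{mode}
\bb E\sup_{t\le S}\big|\la R_t,\rme^{\rmi(p\cdot x+\xi\cdot v)}\ra\big|\lesssim(1+|p|+|\xi|)^3\kappa^{1/12}\,.
\end{equation}

Let now $\|\phi\|_\Lip\le1$ and $\eta\in(0,1)$. We multiply $\phi$ by a cutoff of the region $|v|\le1/\eta$, and convolve the result with a Gaussian of variance $\eta^2$ in $(x,v)$. The function $\tilde\phi$ so obtained satisfies $|\phi-\tilde\phi|\le C\eta(1+|v|)$, and its Fourier transform is bounded by $C\eta^{-3}\rme^{-\eta^2(|p|^2+|\xi|^2)/2}$. Both bounds are uniform in $\phi$. Moreover, by Eq.~\eqref{res} and the conservation of energy, $\la|R_t|,1+|v|\ra\le C\la\mu_0,1+|v|^2\ra$. Fourier inversion and Eq.~\eqref{mode} yield
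\[
\bb E\sup_{t\le S}\|R_t\|_\B\le C\eta+C\eps^{-c_0}\eta^{-12}\kappa^{1/12}\,,
\]
with $c_0$ an absolute constant. We choose $\eta=\eps^{11}$ and an integer $\beta_0\ge12(c_0+143)$ that is also large enough for Section \ref{sec:4}. This proves Eq.~\eqref{goal}.

\subsection{Proof of Theorem \ref{teo:main}}

By Eq.~\eqref{goal}, Markov's inequality, and Lemma \ref{lem:stab}, we have $\sup_{t\le S}Y(t)\le C\eps$ with probability at least $1-C\eps$. On the intersection of this event with that of Lemma \ref{lem:good}, conditions (G1)--(G4) hold strictly at time $S$. The quantities involved are right-continuous, so $S=\bar t$ there. Eq.~\eqref{main} then follows from Lemma \ref{lem:fields}.

The particles are exchangeable, so the convergence of $\mu_t$ in probability implies that $f_j^N(t)\to f(t)^{\otimes j}$ weakly \cite{Sz}. By the conservation of energy these laws have the same second velocity moments. Hence the convergence holds in the 2-Wasserstein distance.\qed

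\section{Removing the bound on the collision frequency}
\label{sec:6}

We assume Eq.~\eqref{lin} and let $f_0$ have finite energy and entropy. Let $f_{0,n}$ be regular data converging to $f_0$ in $L^1((1+|v|^2)\,\rmd x\,\rmd v)$, with $\limsup_n\mc H(f_{0,n})\le\mc H(f_0)$. Such data are obtained by truncating $f_0$, mollifying it, adding a small Maxwellian, and normalizing.

Given $\Lambda_n\to\infty$, let $f_n$ be the global regular solution with datum $f_{0,n}$ and frequency $\min\{\lambda,\Lambda_n\}$. We denote its fields by $\varrho_n,u_n,T_n$, and set
\[
\ell_n=\min\{\lambda(\varrho_n),\Lambda_n\}\,,\qquad\mc M_n=\varrho_nM_{u_n,T_n}\,,\qquad e_n=\ell_n(\mc M_n-f_n)\log\frac{\mc M_n}{f_n}\ge0\,.
\]
These solutions conserve mass, momentum, and energy, and satisfy the $H$-Theorem,
\begin{equation}
\label{H}
\mc H(f_n(t))+\int_0^t\!\rmd s\int\!\rmd x\,\rmd v\,e_n\le\mc H(f_{0,n})\,.
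\end{equation}
To justify it, one differentiates $\mc H(f_n+\eta M_{0,1})$ and lets $\eta\to0$. In particular, $\int\rmd x\,\rmd v\,f_n|\log f_n|$ and the integral of $e_n$ are bounded uniformly in $n$ and $t$. Below, $\bar t<\infty$ is arbitrary, constants do not depend on $n$, and $g^\sharp(x,v,t)=g(x+vt,v,t)$.

\subsection{Compactness}

\begin{proposition}
\label{prop:comp}
Along a subsequence, $f_n(t)$ converges weakly in $L^1$, for every $t\ge0$, to a generalized solution $f(t)$.
\end{proposition}

\begin{proof}
\textit{Convergence of the averages.} We follow the scheme of \cite{DL}. For $R\in\bb N$ let
\[
g_n^R=\min\{f_n,R\}\,,\qquad h_n^R=f_n\id_{f_n<R}\,,\qquad G_n^R=\ell_n\mc M_n\id_{f_n<R}\,.
\]
Both $g_n^R(t)$ and $h_n^R(t)$ are within $C/\log R$ of $f_n(t)$ in $L^1$, and
\begin{equation}
\label{trunc}
(\partial_t+v\cdot\nabla_x)g_n^R=G_n^R-\ell_nh_n^R\,.
\end{equation}
By Eq.~\eqref{H} the densities $\varrho_n$ are uniformly integrable, and by Eq.~\eqref{lin} so are the $\ell_n$. For every $L\ge2$ we have $G_n^R\le LR\,\ell_n+2e_n/\log L$. Hence both terms on the right of Eq.~\eqref{trunc} are weakly relatively compact in $L^1_{\rm loc}$.

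It follows that the curves $t\mapsto f_n^\sharp(t)$ are equicontinuous in $L^1$. Along a subsequence, $f_n(t)\rightharpoonup f(t)$ for every $t$, where $f\in C([0,\infty);L^1)$ is a curve of probability densities satisfying (c).

The averaging lemma \cite{GLPS,DL} states that, if $g_n$ is weakly compact in $L^1$ and $(\partial_t+v\cdot\nabla_x)g_n$ is weakly compact in $L^1_{\rm loc}$, then $\int\rmd v\,g_n\psi$ is strongly compact in $L^1$ for every bounded $\psi$. We apply it to $g_n^R$, let $R\to\infty$, and use the energy bound. Along a further subsequence,
\[
\int\!\rmd v\,f_n\psi\to\int\!\rmd v\,f\psi\qquad\text{in }L^1(\bb T^3\times[0,\bar t])\text{ and a.e.},
\]
for $\psi=1$, $\psi=v$, and $\psi=\min\{|v|^2,k\}$, $k\in\bb N$. In particular, $\ell_n\to\lambda_f$ in $L^1$ and a.e.

\smallskip\noindent\textit{The temperature.} Let $E_n=\int\rmd v\,|v|^2f_n$ and $E=\int\rmd v\,|v|^2f$. By the above, $\liminf_nE_n\ge E$ a.e. A subsequence of $E_n$ generates a Young measure, which is thus supported in $[E(x,t),\infty)$. For a.e.\ $t$, the integral over $\bb T^3$ of its first moment is at most $\mc E(f_0)$. Where $\varrho_f>0$ we let $P_{x,t}$ be its image under $z\mapsto(z-E)/(3\varrho_f)$. Elsewhere we put $P_{x,t}=\delta_0$. Then (b) holds.

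\smallskip\noindent\textit{The gain term.} We may assume that $g_n^R$, $h_n^R$, and $G_n^R$ converge weakly to $g^R$, $h^R$, and $G^R$. These limits increase with $R$, the first two tend to $f$, and $h^R\le g^R$. We claim that $G^R\uparrow G$ a.e.

On $\{\varrho_f=0\}$ we have $\int\rmd v\,G_n^R\le\ell_n\varrho_n\to0$ a.e. So $G^R=0$ there, by uniform integrability. On $\{\varrho_f>0\}$ we have $\liminf_nT_n\ge T_f>0$ a.e. By Egorov's theorem, this region is exhausted, up to a null set, by sets $A$ on which $\varrho_n$, $1/\varrho_n$, $|u_n|$, and $1/T_n$ are bounded uniformly for large $n$. On $A\times\bb R^3$ the functions $\ell_n\mc M_n$ are bounded, and they converge weakly-$*$ to $G$ by the definition of the Young measure. The set $\{f_n\ge R\}$ has measure at most $\bar t/R$. Hence $\|G-G^R\|_{L^1(A\times\bb R^3)}\le C_A/R$, which proves the claim.

\smallskip\noindent\textit{The equation.} Passing to the limit in Eq.~\eqref{trunc}, we get
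\begin{equation}
\label{limR}
g^{R\sharp}(t)=\min\{f_0,R\}+\int_0^t\!\rmd s\,(G^R-\lambda_fh^R)^\sharp(s)\,.
\end{equation}
Since $h^R\le g^R\le f$, this implies $g^{R\sharp}(t)\le f^\sharp(\bar t)\exp\int_0^{\bar t}\rmd s\,\lambda_f^\sharp$ for $t\le\bar t$. The right-hand side is finite for a.e.\ $(x,v)$, because $\lambda_f\in L^1$. Thus $\lambda_ff$ is integrable along almost every characteristic. Monotone convergence in Eq.~\eqref{limR} gives (a).
\end{proof}

\subsection{Conservation of the energy}

\begin{proposition}
\label{prop:en}
If $\lambda(\varrho)\le C(1+\varrho^\gamma)$ with $0\le\gamma<1/3$, the limit in Proposition \ref{prop:comp} satisfies $\mc E(f(t))=\mc E(f_0)$ for all $t$.
\end{proposition}

\begin{proof}
The main point is the bound
\begin{equation}
\label{press}
\int_0^{\bar t}\!\rmd t\int\!\rmd x\,\ell_n\varrho_nT_n\le C\,.
\end{equation}
We prove it separately on the cold and on the hot region.

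\smallskip\noindent\textit{The region $T_n\le1$.} We use Serre's inequality \cite{S1,S2}. It states that
\[
\int_{\bb R^4}(\det A)^{1/3}\le C\|\mathrm{Div}A\|^{4/3}
\]
for every compactly supported integrable field $A$ of symmetric positive semidefinite $4\times4$ matrices whose row-wise divergence is a measure of finite total variation $\|\mathrm{Div}A\|$. We apply it to the periodic extension of $\int\rmd v\,(1,v)\otimes(1,v)f_n$, multiplied by $\id_{[0,\bar t]}$ and by a smooth cutoff in $x$. By the local conservation of mass and momentum, the divergence is controlled by the mass and the energy. If $\Sigma_n$ is the covariance matrix of $f_n/\varrho_n$, we obtain
\[
\int_0^{\bar t}\!\rmd t\int\!\rmd x\,\varrho_n^{4/3}(\det\Sigma_n)^{1/3}\le C\,.
\]
Together with the energy bound, this controls the part of Eq.~\eqref{press} where $\det\Sigma_n\ge T_n^3/8$. Elsewhere, since Gaussians minimize the entropy at given covariance,
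\[
\int\!\rmd v\,e_n\ge\ell_n\int\!\rmd v\,f_n\log\frac{f_n}{\mc M_n}\ge\frac{\ell_n\varrho_n}2\log\frac{T_n^3}{\det\Sigma_n}\ge\ell_n\varrho_n\,.
\]
So Eq.~\eqref{H} controls the remaining part of $\{T_n\le1\}$.

\smallskip\noindent\textit{The region $T_n>1$.} We show that a particle emitted from such a point $(x,t)$ has a definite chance of reaching time $\bar t$ without further jumps. Let $M=M_{u_n(x,t),T_n(x,t)}$ and
\[
\Xi(v)=\int_0^{\bar t-t}\!\rmd s\,\ell_n(x+sv,t+s)\,.
\]
If $v$ has law $M$, the density of $x+sv$ on the torus is at most $C(1+s^{-3})$. Since $\varrho_n$ has unit mass, Jensen's inequality gives
\[
\int\!\rmd v\,M\,\Xi\le C\int_0^{\bar t}\!\rmd s\,(1+s^{-3\gamma})=:C_3<\infty\,.
\]
The sets $\{\Xi\le4C_3\}$ and $\{|v|^2\ge T_n\}$ have $M$-probability at least $3/4$ and $1/2$, respectively. Therefore $\int\rmd v\,|v|^2M\rme^{-\Xi}\ge cT_n$. By Duhamel's formula,
\[
\mc E(f_n(\bar t))\ge\int_0^{\bar t}\!\rmd t\int\!\rmd x\,\ell_n\varrho_n\int\!\rmd v\,|v|^2M\rme^{-\Xi}\ge c\int_0^{\bar t}\!\rmd t\int_{T_n>1}\!\rmd x\,\ell_n\varrho_nT_n\,.
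\]
This completes the proof of Eq.~\eqref{press}.

\smallskip
We conclude with an argument of Choi and Song \cite{CS}. By the de la Vall\'ee Poussin criterion there is a convex function $\Phi\ge0$ with $\Phi(z)/z\to\infty$, $\Phi''(z)\le1/z$, and $\sup_n\int\rmd x\,\rmd v\,\Phi(|v|^2)f_{0,n}<\infty$. Let $z_0=|u_n|^2+3T_n$. Jensen's inequality gives $\int\rmd v\,\Phi(|v|^2)f_n\ge\varrho_n\Phi(z_0)$. On the other hand,
\[
\Phi(z)\le\Phi(z_0)+\Phi'(z_0)(z-z_0)+\frac{(z-z_0)^2}{z_0}\,,
\]
and the variance of $|v|^2$ under $M_{u_n,T_n}$ is $4T_n|u_n|^2+6T_n^2\le4T_nz_0$. Hence
\[
\frac{\rmd}{\rmd t}\int\!\rmd x\,\rmd v\,\Phi(|v|^2)f_n\le4\int\!\rmd x\,\ell_n\varrho_nT_n\,.
\]
By Eq.~\eqref{press}, the energy tails of $f_n(t)$ are uniformly small, so the energy passes to the limit.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{teo:glob}]
(i) We use a restarting device familiar from the theory of dissipative Euler flows, see e.g.\ \cite{FJL}. Take the solution given by Proposition \ref{prop:comp}. Its energy is lower semicontinuous in time. So the set $\{t\colon\mc E(f(t))\le\mc E(f_0)-\eta\}$ is closed, and it does not contain $0$. If it is empty, (b) gives $\theta\le\eta$. Otherwise let $t_1>0$ be its minimum. Then $\theta\le\eta$ a.e.\ on $[0,t_1]$, and we apply Proposition \ref{prop:comp} again with datum $f(t_1)$. The concatenation is a generalized solution. Each restart lowers the energy by at least $\eta$, so the procedure ends after finitely many steps.

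\smallskip
(ii) The argument is a weighted $L^1$ comparison, in the spirit of the one of Lions for the Boltzmann equation \cite{L}. Let $g$ be the regular solution, $f$ a generalized solution, and $\bar t<t_*$. Set $w=(g-f)_+$ and $I(t)=\int\rmd x\,\rmd v\,(1+|v|^2)w$. Since $|f-g|=f-g+2w$ and $g$ conserves mass and energy, (b) implies
\begin{equation}
\label{onesided}
\int\!\rmd x\,\rmd v\,(1+|v|^2)|f-g|+\theta(t)\le2I(t)\qquad\text{for a.e. }t\le\bar t\,.
\end{equation}
Along almost every characteristic,
\[
\frac{\rmd}{\rmd t}w^\sharp\le\big[(\lambda_g\varrho_gM_g-G)_++(\lambda_f-\lambda_g)_+\,g\big]^\sharp\,.
\]
By Eq.~\eqref{lin} and Proposition \ref{prop:bgk}, $(\lambda_f-\lambda_g)_+\le C|\varrho_f-\varrho_g|$. Moreover, for any fields $U=(\varrho,\varrho u,\varrho(|u|^2+3T))$,
\[
\int\!\rmd v\,(1+|v|^2)\big(\lambda_g\varrho_gM_g-\lambda(\varrho)\varrho M_{u,T}\big)_+\le C|U-U_g|\,.
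\]
For $U$ close to $U_g$ this is a Lipschitz estimate. For the other $U$ it holds because the left-hand side is bounded. We apply it to $U=U_f+(0,0,3\varrho_f\vartheta)$ and average with respect to $P_{x,t}$. By Eq.~\eqref{onesided},
\[
I(t)\le C\int_0^t\!\rmd s\,\Big(\int\!\rmd x\,|U_f-U_g|+\theta(s)\Big)\le C\int_0^t\!\rmd s\,I(s)\,.
\]
Hence $I=0$, and Eq.~\eqref{onesided} gives $f=g$ and $\theta=0$.

\smallskip
(iii) This follows from Propositions \ref{prop:comp} and \ref{prop:en} and property (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:all}]
For $n\in\bb N$, let $f^{(n)}$ be the global regular solution with datum $f_0$ and frequency $\min\{\lambda,n\}$. By Theorem \ref{teo:main} there is a strictly increasing sequence $N_n$ such that, for the particle system with this frequency and all $N\ge N_n$,
\[
\bb P\Big(\sup_{t\le n}\|\mu_t-f^{(n)}(t)\|_\B>\frac1n\Big)\le\frac1n\,.
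\]
Set $\Lambda_N=n$ for $N_n\le N<N_{n+1}$. Then $\|\mu_t-f^{(\Lambda_N)}(t)\|_\B\to0$ in probability for every $t$. It remains to apply Propositions \ref{prop:comp} and \ref{prop:en} to the sequence $f^{(\Lambda_N)}$.
\end{proof}

\end{document}
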